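\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Phibar}{\overline{\Phi}}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\Bin}{Bin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{point}{Point}

\begin{document}
\title{Impact of Dimension and Volume on Majority Cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study majority bootstrap percolation on high-dimensional lattices. Each vertex is initially active with probability $p$, and a vertex becomes permanently active once half of its neighbors are. We determine the critical probability of the torus $(\Z/L\Z)^d$ for large $d$, uniformly in the side length $L$: it equals $(1-\alpha)/(2-\alpha)+O(\sqrt{\log d/d})$, where $\alpha=\min\{\log^*L/d,1\}$. It therefore tends to $1/2$ if and only if $\log^*L=o(d)$, whereas the sufficient condition of Balogh, Bollob\'as and Morris was $d\geq(\log\log L)^2\log\log\log L$. The formula extends to every threshold $r\le d$. In addition, we locate the transition on the hypercube, which the same authors had confined to a window of width of order $\log\log d/\sqrt{d\log d}$. We show that the coefficient of this term is zero, and we compute the next term and the size of the subcritical cascade. Both proofs stop the cascade by comparing it with an augmented process that is still subcritical.
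\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
This paper concerns the threshold model of adoption, also known as bootstrap percolation \cite{CLR}, on lattices of growing dimension. A random set of seeds is activated, each vertex being chosen with probability $p$. Afterwards, any vertex with at least $r$ active neighbors becomes active and stays so. The basic quantity is the critical probability $p_c$ above which the cascade is likely to reach every vertex. The most natural choice of $r$ is half of the degree, which gives the majority rule.

Earlier work describes two opposite regimes for the majority rule on the torus $\T_L^d=(\Z/L\Z)^d$. If $L$ is very large compared with $d$, a rare local configuration grows until it covers the graph, and $p_c=o(1)$. This is known for $d\le\log^*L$; see \cite{CM} and the discussion in \cite{BBM}. If $d$ is large, the cascade behaves as it would on a tree: Balogh, Bollob\'as and Morris \cite{BBM} proved that $p_c=1/2+o(1)$ when $d\ge(\log\log L)^2\log\log\log L$. For the hypercube $Q_d$, they considered
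\begin{equation}\label{eq:window}
p=\frac12-\frac12\sqrt{\frac{\log d}{d}}+\lambda\,\frac{\log\log d}{\sqrt{d\log d}},
\end{equation}
and showed that, with high probability, the cascade is incomplete for $\lambda\le-2$ and complete for $\lambda>1/2$. Their work leaves two questions. What happens on the torus between the two regimes, and what is the critical value of $\lambda$?

We answer both questions. For the torus, Theorem \ref{thm:torus} shows that
\[
p_c(\T_L^d,r)=\frac{r-h}{2d-h}+O\bigg(\sqrt{\frac{\log d}{d}}\bigg),\qquad h=\min\{\log^*L,\,r\},
\]
uniformly over $L\ge3$ and $1\le r\le d$. Under the majority rule, the whole passage from $0$ to $1/2$ thus takes place while $d$ is of order $\log^*L$, along an explicit curve---Corollary \ref{cor:majority}. For the hypercube, Theorem \ref{thm:cube} gives
\[
p_c(Q_d,\lceil d/2\rceil)=\frac12-\frac12\sqrt{\frac{\log d}{d}}+\frac{\log(2\pi)-2+o(1)}{4\sqrt{d\log d}}.
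\]
In particular, the critical value of $\lambda$ in \eqref{eq:window} is $0$. Below the transition, the size of the cascade is given by the smallest solution of a mean-field equation.

\medskip
\noindent{\bf Proof Technique:}
A mean-field recursion describes a bounded number of rounds, and it does not show that the cascade ever stops. Moharrami, Subramanian, Liu and Lelarge \cite{MSLL} faced this interchange of limits on random graphs with community structure. They resolved it by adding active vertices on purpose near the first fixed point. Stability of the fixed point keeps the augmented process under control, and a coupling then shows that the original process has stopped. On the hypercube we follow them in relying on a stable fixed point, and our use of augmented processes resembles theirs. Their implementation rests on the Markov structure of the configuration model, which a lattice does not have, so our augmentations are different.

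On the hypercube, we activate in advance every vertex that is within about $\sqrt{d/\log d}$ seeds of its threshold. If the mean-field equation has a stable fixed point, the augmented set is closed at all typical vertices, with room to spare. The spare room absorbs the atypical vertices, whose influence dies out within distance $20$.

On the torus, we regard slabs of thickness two as communities, and we augment each community by activating all of its neighbors in the other communities. This decouples the slabs. If the clusters of the augmented process are small on average, then the passage of the cascade from one slab to another is subcritical. Every such reduction gains one exponential in the admissible side length, and it replaces one random neighbor of each vertex by an active one. After $h$ reductions, a typical vertex sees $h+(2d-h)p$ active neighbors, and comparing this number with $r$ gives the formula. A growing droplet obtains exactly the same help along its faces, which yields the matching upper bound.

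\medskip
\noindent{\bf Related Works:}
For fixed $d$ and $2\le r\le d$, the order of $p_c$ as $L\to\infty$ was found in \cite{AL,CC,CM}, and the sharp constant in \cite{Holroyd,BBDM}. In those works the seeds are sparse, whereas here they may occupy almost half of the lattice and the dimension is unbounded. We use several of their ideas. The extraction of a cluster of intermediate diameter is due to Aizenman and Lebowitz \cite{AL}. The decomposition into slabs is due to Cerf and Cirillo \cite{CC} and Cerf and Manzo \cite{CM}. Growth by induction on the dimension, and the use of oriented paths, go back to Schonmann \cite{Schonmann}.

The closest work is \cite{BBM}. From it we also take the device of relaxing the threshold in the first few rounds, which appears in Proposition \ref{prop:stop}. Collares, Erde, Geisler and Kang \cite{CEGK1,CEGK2} extended the analysis of \cite{BBM} to broad classes of high-dimensional graphs and slightly narrowed the window for the hypercube. To our knowledge, neither of the two questions above had been settled. Mean-field equations for cascades on random graphs were justified in \cite{BP,Amini,Lelarge,JLTV,MSLL}; see \cite{Rodionov} for recent work on growing degrees.

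\medskip
\noindent{\bf Organization:}
Section \ref{sec:model} defines the model, and Section \ref{sec:meanfield} derives both formulas heuristically. Section \ref{sec:stop} contains the stopping criterion shared by the two proofs. We treat the hypercube in Section \ref{sec:cube} and the torus in Section \ref{sec:torus}. The contagion threshold of the torus is obtained in Section \ref{sec:threshold}, and Section \ref{sec:open} lists open problems. Proofs of the lemmas are collected in Appendix \ref{app:proofs}.

\medskip
\noindent{\bf Notation:}
Logarithms are natural. We set $\tow(0)=1$, $\tow(i+1)=e^{\tow(i)}$ and $\log^*x=\min\{i:x\le\tow(i)\}$. The neighborhood of a vertex $v$ is $N(v)$, and $\Gamma_R(W)$ is the set of vertices within graph distance $R$ of $W$. The standard normal density and upper tail are $\phi$ and $\Phibar$. Limits are taken as $d\to\infty$, and an event holds with high probability if its probability tends to one. Throughout, $d$ is assumed to be sufficiently large. In Sections \ref{sec:stop}, \ref{sec:torus} and \ref{sec:threshold}, this means larger than an absolute constant.

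\section{Mathematical Model}\label{sec:model}
Let $G$ be a finite graph and let $\theta>0$. A set $W$ of vertices is \emph{$\theta$-closed} if no vertex outside $W$ has at least $\theta$ neighbors in $W$. The final active set of the cascade with threshold $\theta$ and seed set $A$ is the smallest $\theta$-closed set containing $A$, which we denote by $[A]_\theta$. The seed set contains each vertex independently with probability $p$, and we write $X_v=|N(v)\cap A|$. We say that $A$ \emph{percolates} if $[A]_r=V(G)$, and we define
\[
p_c(G,r)=\inf\{p:\prob(A\text{ percolates})\ge1/2\}.
\]

All of our graphs are \emph{product graphs}, by which we mean Cartesian products of $d$ finite paths or cycles. Examples are the hypercube $Q_d=\{0,1\}^d$, the torus $\T_L^d$ with $L\ge3$, and the boxes of $\Z^d$. In a product graph, a ball of radius $R$ has at most $a^R$ vertices, where $a=2d+1$.

We use the following standard facts. If $Y\sim\Bin(n,q)$, then $\prob(\pm(Y-nq)\ge x)\le e^{-2x^2/n}$ for $x\ge0$ (Hoeffding), and $\prob(|Y-nq|\ge\varepsilon nq)\le2e^{-\varepsilon^2nq/3}$ for $0<\varepsilon<1$ (Chernoff). Uniformly over $p\in[1/3,2/3]$ and $|x|\le\log d$, we have \cite[Chapter 1]{Bollobas}
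\begin{equation}\label{eq:cramer}
\prob\Big(\Bin(d,p)\ge dp+x\sqrt{dp(1-p)}\Big)=(1+o(1))\,\Phibar(x).
\end{equation}
Events that are increasing in $A$ are positively correlated \cite{Harris}. Finally, the probability that increasing events $E_1,\dots,E_m$ are forced by pairwise disjoint subsets of $A$ is at most $\prod_i\prob(E_i)$ (the BK inequality \cite{BK}).

\section{Mean-Field Approximation}\label{sec:meanfield}
The arguments of this section are heuristic. Only the notation and the elementary limit \eqref{eq:flimit} are used in the proofs.

Consider first the hypercube with $r=\lceil d/2\rceil$. Fix $c\in\mathbb{R}$ and set
\begin{equation}\label{eq:param}
p=\frac12-\frac12\sqrt{\frac{\log d}{d}}+\frac{c}{\sqrt{d\log d}},\qquad
z=(1-2p)\sqrt d,\qquad \sigma=\frac{\sqrt d}{2z},\qquad b=\frac{e^{2c}}{\sqrt{2\pi}}.
\end{equation}
Suppose that every vertex has $y\sigma$ active neighbors in addition to its seed neighbors. A non-seed vertex is then activated with probability about $\Phibar(z-y/z)$. In the next round, the number of additional active neighbors is therefore about $(d/2)\Phibar(z-y/z)=\sigma f_d(y)$, where
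\[
f_d(y)=z\sqrt d\;\Phibar(z-y/z).
\]
Since $z^2=\log d-4c+o(1)$ and $\Phibar(x)\sim\phi(x)/x$ as $x\to\infty$, we have
\begin{equation}\label{eq:flimit}
f_d(y)\to be^y\quad\text{uniformly for bounded }y.
\end{equation}
The equation $y=be^y$ has a stable solution if $b<1/e$, and no solution if $b>1/e$. This predicts a transition at
\[
c_*=\frac{\log(2\pi)-2}{4}.
\]

Next, consider a large torus. A vertex next to an active box has one neighbor that is certainly active. To cover the new layer, a droplet has to grow inside that layer, and the vertices next to this droplet have two such neighbors. After $\ell$ steps of this kind, a vertex expects $\ell+(2d-\ell)p$ active neighbors, so growth meets no resistance once $p$ exceeds
\begin{equation}\label{eq:rho}
\rho(\ell)=\frac{r-\ell}{2d-\ell}.
\end{equation}
Each step requires a droplet that is exponentially rare in the length scale of the next step. A torus of side $L$ can therefore afford about $\log^*L$ steps, which predicts $p_c\approx\rho(\log^*L)$.

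\section{Stopping an Augmented Process}\label{sec:stop}
Two difficulties separate the above predictions from a proof.

\begin{point}
The number of vertices is at least exponential in the degree. Vertices at which the mean-field description fails are therefore always present, and we must show that they do not restart the cascade.
\end{point}
\begin{point}
On a sufficiently large torus they do restart it. Hence no argument with a bounded range can cover all side lengths, and the length scale has to be increased inductively.
\end{point}

This section deals with the first point, and Section \ref{sec:torus} with the second. Let $G$ be a product graph.

\begin{definition}
A random set $B\subseteq V(G)$ is \emph{$q$-local} if, for every $v$, the event $\{v\in B\}$ is determined by $A\cap\Gamma_2(v)$ and has probability at most $q$.
\end{definition}

\begin{lemma}\label{lem:sparse}
Let $B$ be $q$-local with $q\le a^{-R}/e$. With probability at least $1-|G|e^{-d^2}$, every ball of radius $R$ contains at most $d^7$ vertices of $B$.
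\end{lemma}

\begin{lemma}\label{lem:branch}
Let $\kappa\ge4t$ and $W_0,\dots,W_t\subseteq V(G)$. Suppose that for $1\le i\le t$, each vertex of $W_i$ has at least $\kappa$ neighbors in $W_{i-1}$. Then $|W_0\cap\Gamma_t(v)|\ge(\kappa/2)^t/t!$ for every $v\in W_t$.
\end{lemma}
\begin{proof}[Proof of Lemmas \ref{lem:sparse} and \ref{lem:branch}]
See Appendix \ref{app:stop}.
\end{proof}

\begin{proposition}\label{prop:stop}
Let $B$ be $d^{-30}$-local and let $k\ge d^{2/5}$. With probability at least $1-|G|e^{-d^2}$, both of the following hold:
\begin{enumerate}[label=(\roman*)]
\item $[B]_k\subseteq\Gamma_{20}(B)$;
\item no non-empty subset of $B$ induces a subgraph of minimum degree at least $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work on the event of Lemma \ref{lem:sparse} with $R=20$. Put $\kappa=k/20$, so that $(\kappa/2)^{20}/20!>d^7$. For (ii), apply Lemma \ref{lem:branch} with $t=20$ and with every $W_i$ equal to the subset in question.

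For (i), let $B_0=B$, and obtain $B_{i+1}$ from $B_i$ by adding all vertices that have at least $(i+1)\kappa$ neighbors in $B_i$. Set $W_0=B$ and $W_i=B_i\setminus B_{i-1}$. A vertex of $W_1$ has at least $\kappa$ neighbors in $W_0$. For $i\ge1$, a vertex of $W_{i+1}$ has at least $(i+1)\kappa$ neighbors in $B_i$ and fewer than $i\kappa$ in $B_{i-1}$, hence at least $\kappa$ in $W_i$. Lemma \ref{lem:branch} now forces $W_{20}=\emptyset$. This means that $B_{19}$ is $k$-closed, so $[B]_k\subseteq B_{19}\subseteq\Gamma_{20}(B)$.
\end{proof}

\section{Asymptotic Behavior of the Cascade on the Hypercube}\label{sec:cube}
In this section $G=Q_d$, $r=\lceil d/2\rceil$, and $p$ is given by \eqref{eq:param}. Instead of tracking the rounds of the cascade, we compare it with the sets
\[
S(y)=\{u\notin A:X_u\ge r-y\sigma\},\qquad 0\le y\le z^2.
\]
Fix $\varepsilon\in(0,1/5]$. We call a vertex $w$ \emph{typical} if $X_w\ge d/3$ and
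\begin{equation}\label{eq:typical}
(1-\varepsilon)\sigma f_d(y)\le|N(w)\cap S(y)|\le(1+\varepsilon)\sigma f_d(y)\qquad\text{for all }y\in[0,z^2].
\end{equation}
Let $B$ denote the set of vertices that are not typical.

\begin{lemma}\label{lem:typical}
For fixed $c$ and $\varepsilon$, the set $B$ is $\exp(-d^{1/20})$-local.
\end{lemma}
\begin{proof}
See Appendix \ref{app:typical}.
\end{proof}

Away from $B$, the cascade is at least as fast as the mean-field recursion. Define $y_0=0$ and $y_{t+1}=\min\{z^2,(1-\varepsilon)f_d(y_t)\}$. Then
\begin{equation}\label{eq:follow}
S(y_t)\setminus\Gamma_t(B)\subseteq[A]_r\qquad\text{for all }t\ge0.
\end{equation}
This is clear for $t=0$. A vertex of $S(y_{t+1})\setminus\Gamma_{t+1}(B)$ is typical, so it has at least $y_{t+1}\sigma$ neighbors in $S(y_t)$. These neighbors lie outside $\Gamma_t(B)$, so they are activated by induction. They are not seeds, and the vertex also has at least $r-y_{t+1}\sigma$ seed neighbors. This proves \eqref{eq:follow}.

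\begin{theorem}\label{thm:cube}
Fix $c\in\mathbb{R}$, and let $p$ and $b$ be given by \eqref{eq:param}.
\begin{enumerate}
\item If $c<c_*$ and $y_*$ is the smallest solution of $y=be^y$, then
\[
\frac{2\sqrt{d\log d}}{2^d}\,\big|[A]_r\setminus A\big|\xrightarrow{P}y_*.
\]
In particular, with high probability $A$ does not percolate.
\item If $c>c_*$, then $A$ percolates with high probability.
\end{enumerate}
Consequently,
\[
p_c(Q_d,\lceil d/2\rceil)=\frac12-\frac12\sqrt{\frac{\log d}{d}}+\frac{c_*+o(1)}{\sqrt{d\log d}}.
\]
\end{theorem}
\begin{proof}
\emph{Part 1.} Here $b<1/e$, so $y_*<1$ and $be^y<y$ for $y\in(y_*,1]$. Put $\nu=2^d\sigma/d$, which is asymptotic to $2^d/(2\sqrt{d\log d})$. By Lemma \ref{lem:typical} and Markov's inequality, $|\Gamma_R(B)|/\nu\to0$ in probability for each fixed $R$. Summing \eqref{eq:typical} over $w$ and using $d\,|S(y)|=\sum_w|N(w)\cap S(y)|$, we get that with high probability
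\begin{equation}\label{eq:size}
(1-\varepsilon)be^y-o(1)\le|S(y)|/\nu\le(1+\varepsilon)be^y+o(1)\qquad\text{for all }y\in[0,1].
\end{equation}

For the upper bound, fix $y\in(y_*,1]$ and choose $\varepsilon$ so that $(1+2\varepsilon)be^y\le(1-\varepsilon)y$. Set $k=\varepsilon y\sigma$, which exceeds $d^{2/5}$. We claim that the augmented set
\[
A\cup S(y)\cup[B]_k
\]
is $r$-closed. A vertex outside it has fewer than $r-y\sigma$ neighbors in $A$. It is typical, so it has at most $(1-\varepsilon)y\sigma$ neighbors in $S(y)$. It also has fewer than $\varepsilon y\sigma$ neighbors in $[B]_k$. The total is less than $r$, which proves the claim. By Proposition \ref{prop:stop}, with high probability $[A]_r\setminus A\subseteq S(y)\cup\Gamma_{20}(B)$. By \eqref{eq:size}, this set has at most $(y+o(1))\nu$ vertices. Now let $y\downarrow y_*$.

For the lower bound, fix $\varepsilon$ and $t$. As $d\to\infty$, the number $y_t$ tends to the $t$-th iterate $\bar y_t$ of the map $y\mapsto(1-\varepsilon)be^y$ started at $0$. By \eqref{eq:follow} and \eqref{eq:size}, with high probability $|[A]_r\setminus A|\ge(\bar y_{t+1}-o(1))\nu$. As $t\to\infty$, the iterates increase to the smallest fixed point of that map, which tends to $y_*$ as $\varepsilon\to0$. Finally, $|A|/2^d\to1/2$ in probability, so with high probability $A$ does not percolate.

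\emph{Part 2.} Here $be>1$. Choose $\varepsilon$ so that $(1-2\varepsilon)be>1+\varepsilon$. We first check that
\begin{equation}\label{eq:expand}
(1-\varepsilon)f_d(y)\ge(1+\varepsilon)y\qquad\text{for all }y\in[0,z^2].
\end{equation}
The ratio $\Phibar/\phi$ is decreasing, so on this interval
\[
f_d(y)\ge f_d(0)\,e^{y-y^2/(2z^2)}\ge(b/2)e^{y/2}.
\]
This gives \eqref{eq:expand} for $y$ above a suitable constant. For $y$ below that constant, it follows from \eqref{eq:flimit} and $e^y\ge ey$. Since $y_1$ is bounded away from zero, we obtain $y_T=z^2$ for some $T=O(\log\log d)$.

Let $v\notin\Gamma_{T+1}(B)$. Then $v$ has at least $(1-\varepsilon)d/4\ge d/5$ neighbors in $S(z^2)$, all of which are activated by \eqref{eq:follow}. It also has at least $d/3$ seed neighbors, so it is activated. Thus the set $U=Q_d\setminus[A]_r$ is contained in $\Gamma_{T+1}(B)$.

Suppose that $v\in U$. Every vertex of $U$ has at least $d/2$ neighbors in $U$. By Lemma \ref{lem:branch} with $t=T+10$, there are at least $(d/4)^t/t!$ vertices of $U$ in $\Gamma_t(v)$. Therefore
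\[
|B\cap\Gamma_{2T+11}(v)|\ge\frac{(d/4)^t}{t!\,a^{T+1}}=d^{9-o(1)}.
\]
By Lemmas \ref{lem:sparse} and \ref{lem:typical}, with high probability this holds for no $v$. Hence $U$ is empty with high probability.

The formula for $p_c$ follows from the two parts and monotonicity in $p$.
\end{proof}

\section{Asymptotic Behavior of the Cascade on the Torus}\label{sec:torus}
From now on, $1\le r\le d$ and
\[
k=10\sqrt{d\log d}.
\]
By Hoeffding's inequality, a binomial variable with at most $2d$ trials deviates from its mean by at least $k$ in a given direction with probability at most $d^{-100}$.

\subsection{The Augmented Process}\label{sec:augment}
A \emph{box} is a product of $d$ finite intervals of integers. It has \emph{size at most $s$} if each interval has at most $s$ points. A box of \emph{type $\ell$} comes with $\ell$ designated \emph{thin} directions, in each of which its interval has at most two points. Its maximum degree is at most $2d-\ell$. On a box $\Lambda$ of type $\ell<r$, we run the cascade from $A\cap\Lambda$ with threshold $r-\ell$. In other words, each vertex is granted one active neighbor for every thin direction. The torus is regarded as having type $0$.

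The seeds may be dense, so the connectivity of the final active set tells us nothing. We work instead with the set $M(\Lambda)$ of vertices, seeds or not, that eventually have at least $r-\ell$ active neighbors in $\Lambda$. It can be built from the empty set by repeatedly adding a vertex that has at least $r-\ell$ neighbors among the seeds and the vertices already added.

\begin{definition}
The \emph{clusters} of a set of vertices are its connected components when any two of its vertices at distance at most $2$ are joined. We write $C_\Lambda(v)$ for the cluster of $M(\Lambda)$ that contains $v$, with $C_\Lambda(v)=\emptyset$ if $v\notin M(\Lambda)$. We let $\chi_\ell(s)$ be the maximum of $\expect|C_\Lambda(v)|$ over all boxes $\Lambda$ of type $\ell$ and size at most $s$, and all $v\in\Lambda$.
\end{definition}

The events $\{w\in C_\Lambda(v)\}$ are increasing in $A$. Joining vertices at distance two ensures that distinct clusters are caused by disjoint sets of seeds. The first lemma starts the induction.

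\begin{lemma}\label{lem:base}
Suppose that $(2d-\ell)p\le r-\ell-2k$. Then $\chi_\ell(d^3)\le d^{-6}$. If $\ell=0$, then also $\expect|C_\Lambda(v)|\le d^{-6}$ for every torus $\Lambda$ of side $L\le d^3$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:base}.
\end{proof}

The next two lemmas remove one thin direction, first at the same scale and then at an exponentially larger one. In both, $1\le\ell<r$.

\begin{lemma}\label{lem:slab}
Suppose that $\chi_\ell(s)\le2d^{-6}$. Let $\Lambda$ be a box of type $\ell-1$ and size at most $s$, and let $u\in\Lambda$. Then $\expect|C_\Lambda(u)|\le\chi_\ell(s)+d^{-9}$, and for every $x\ge2$,
\[
\prob\big(\|w-u\|_\infty\ge x\text{ for some }w\in C_\Lambda(u)\big)\le de^{-x}.
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:slab}.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $s\ge d^3$ and $\chi_\ell(s)\le2d^{-6}$. Let $\Lambda$ be a box of type $\ell-1$ or, if $\ell=1$, a torus of side $L\ge s+1$. If $|\Lambda|\le e^{s/20}$, then $\expect|C_\Lambda(v)|\le\chi_\ell(s)+d^{-8}$ for all $v\in\Lambda$.
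\end{lemma}
\begin{proof}
See Appendix \ref{app:step}.
\end{proof}

\begin{proposition}\label{prop:sub}
Suppose that $3\le L\le\tow(h)$ for an integer $h<r$, and that
\[
(2d-h-1)p\le r-h-1-2k.
\]
Then $A$ percolates on $\T_L^d$ with probability at most $1/d$.
\end{proposition}
\begin{proof}
If $A$ percolates, then $M(\T_L^d)$ is the whole torus. It is therefore enough to show that $\expect|C_{\T_L^d}(0)|\le1/d$. The hypothesis implies $2dp\le r-2k$, so the case $L\le d^3$ follows from Lemma \ref{lem:base}.

Let $L>d^3$. Define $s_{h+1}=d^3$ and $s_{\ell-1}=\exp(s_\ell/(20d))$. The numbers $u_\ell=s_\ell/d^2$ satisfy $u_{h+1}=d$ and $u_{\ell-1}\ge e^{u_\ell}$. Hence $s_\ell\ge d^3$ for all $\ell$, and $s_1\ge\tow(h)\ge L$. A box of size at most $s_{\ell-1}$ has at most $e^{s_\ell/20}$ vertices. Lemmas \ref{lem:base} and \ref{lem:step} thus give, by downward induction,
\[
\chi_\ell(s_\ell)\le d^{-6}+(h+1-\ell)d^{-8}\le2d^{-6},\qquad1\le\ell\le h+1.
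\]
In particular, $\chi_1(L-1)\le2d^{-6}$. Since $L>d^3$, we have $L^d\le e^{(L-1)/20}$. Lemma \ref{lem:step} with $s=L-1$ now gives $\expect|C_{\T_L^d}(0)|\le3d^{-6}$.
\end{proof}

\subsection{Growth Along Faces}\label{sec:faces}
We turn to the opposite bound, and take the seed set on all of $\Z^d$.

\begin{definition}
A \emph{face of type $\ell$ and side $m$} is a box $F$ with one point in each of $\ell$ \emph{fixed} directions and $m$ points in each of the other, \emph{free}, directions, together with a sign $\epsilon_i\in\{\pm1\}$ for each fixed direction $i$. Its \emph{base} consists of the vertices $v+\epsilon_ie_i$ with $v\in F$ and $i$ fixed. The face is \emph{filled} if all of $F$ becomes active under the threshold $r$ when the seeds and the base are initially active and only vertices of $F$ may change state. We write $g_\ell(m)$ for the probability that it is not filled.
\end{definition}

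Being filled is an increasing event that depends only on $A\cap\Gamma_1(F)$. By symmetry, $g_\ell(m)$ does not depend on the choice of the face.

\begin{lemma}\label{lem:easy}
If $\ell<r$ and $(2d-\ell)p\ge r-\ell+k$, then $g_\ell(m)\le e^{-m}$ for all $m\ge d^3$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:easy}.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $p\ge1/d$, $\ell+1<d$ and $3^{-d}\le\gamma\le1$, and let $\lambda\ge\exp(16^d)$ be an integer. If $g_{\ell+1}(m)\le\exp(-m^\gamma)$ for all $m\ge\lambda$, then $g_\ell(m)\le\exp(-m^{\gamma/3})$ for all $m\ge\exp(\lambda^{d+2})$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:grow}.
\end{proof}

\begin{proposition}\label{prop:super}
Suppose that $0\le\ell<r$ and $(2d-\ell)p\ge r-\ell+k$. Let $L\ge3$, and if $\ell\ge1$ assume that $L\ge\tow(\ell+\log^*d+4)$. Then $A$ percolates on $\T_L^d$ with probability at least $1-1/d$.
\end{proposition}
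\begin{proof}
First let $\ell=0$ and $L\le d^3+1$. The set $B=\{v:X_v<r\}$ is $d^{-100}$-local. The vertices that are never activated lie in $B$, and each of them has more than $2d-r\ge d$ neighbors that are never activated. Proposition \ref{prop:stop}(ii) shows that there are no such vertices, except with probability $L^de^{-d^2}\le1/d$.

In the remaining cases, cover the torus by $2^d$ cubes of side $L-2$. Each of them, together with its neighborhood in $\Z^d$, maps injectively into the torus. The probability that $A$ does not percolate is therefore at most $2^dg_0(L-2)$. If $\ell=0$ and $L\ge d^3+2$, this is at most $1/d$ by Lemma \ref{lem:easy}.

Let $\ell\ge1$, and note that $p\ge k/(2d)\ge1/d$. Define $\lambda_\ell=\lceil\exp(16^d)\rceil$ and $\lambda_{i-1}=\lceil\exp(\lambda_i^{d+2})\rceil$. Lemma \ref{lem:easy} and $\ell$ applications of Lemma \ref{lem:grow} give
\[
g_0(m)\le\exp\big(-m^{3^{-\ell}}\big)\le1/m\qquad\text{for all }m\ge\lambda_0.
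\]
The numbers $w_i=\lambda_i^{2d}$ satisfy $w_{i-1}\le e^{w_i}$ and $w_\ell\le\exp(\exp(e^d))\le\tow(\log^*d+3)$. Hence $\lambda_0\le\tow(\ell+\log^*d+3)\le L-2$, and $2^dg_0(L-2)\le2^d/\lambda_0\le1/d$.
\end{proof}

\section{Contagion Threshold}\label{sec:threshold}
The hypotheses of Propositions \ref{prop:sub} and \ref{prop:super} nearly complement each other. Combining them gives the main result of the paper.

\begin{theorem}\label{thm:torus}
There is an absolute constant $d_0$ such that the following holds for all $d\ge d_0$, $1\le r\le d$ and $L\ge3$. Let $h=\min\{\log^*L,r\}$ and $\delta=30\sqrt{\log d/d}$.
\begin{enumerate}
\item If $p\le\frac{r-h}{2d-h}-\delta$, then $A$ percolates on $\T_L^d$ with probability at most $1/d$.
\item If $p\ge\frac{r-h}{2d-h}+\delta$, then $A$ percolates on $\T_L^d$ with probability at least $1-1/d$.
\end{enumerate}
In particular,
\[
\Big|p_c(\T_L^d,r)-\frac{r-h}{2d-h}\Big|\le30\sqrt{\frac{\log d}{d}}.
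\]
\end{theorem}
\begin{proof}
Note that $\delta=3k/d$, and that the function $\rho$ in \eqref{eq:rho} satisfies $-2/d\le\rho'\le0$ on $[0,r]$.

In the first case $\rho(h)>0$, so $h=\log^*L<r$ and $L\le\tow(h)$. Moreover,
\[
r-h-1-(2d-h-1)p=(2d-h-1)\big(\rho(h+1)-p\big)\ge d(\delta-2/d)\ge2k.
\]
Proposition \ref{prop:sub} applies.

In the second case, take $\ell=\max\{h-\log^*d-5,\,0\}$, so that $\ell<r$. If $\ell\ge1$, then $L>\tow(h-1)=\tow(\ell+\log^*d+4)$. Moreover,
\[
(2d-\ell)p-(r-\ell)=(2d-\ell)\big(p-\rho(\ell)\big)\ge d\delta-2(\log^*d+5)\ge k.
\]
Proposition \ref{prop:super} applies.
\end{proof}

The majority rule is the case $r=d$.

\begin{corollary}\label{cor:majority}
Let $d\to\infty$, let $L=L(d)\ge3$ be arbitrary, and put $\alpha=\min\{\log^*L/d,1\}$. Then
\[
p_c(\T_L^d,d)=\frac{1-\alpha}{2-\alpha}+O\bigg(\sqrt{\frac{\log d}{d}}\bigg).
\]
Hence $p_c(\T_L^d,d)\to1/2$ if and only if $\log^*L=o(d)$, and $p_c(\T_L^d,d)\to0$ if and only if $\log^*L\ge(1-o(1))d$.
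\end{corollary}

\section{Open Problems}\label{sec:open}
Three questions remain beyond the reach of our arguments.
\begin{enumerate}[wide]
\item What is the second term in Theorem \ref{thm:torus}? It is natural to expect the mean-field correction for a graph of degree $2d-h$ and threshold $r-h$. The obstacle is that the augmented set of Section \ref{sec:cube} would depend on the choice of thin directions, and this choice changes during the induction.
\item What happens on the hypercube at $c=c_*$? The two solutions of $y=be^y$ merge there, and the augmented set has no room left to absorb the atypical vertices.
\item For how small a threshold $r=r(d)$ does the mean-field equation still locate the transition on the hypercube? Proposition \ref{prop:stop} needs a polynomially large margin, so small thresholds call for a different stopping criterion.
\end{enumerate}

\appendix
\section{Proofs of Lemmas}\label{app:proofs}

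\subsection{Proofs of Lemmas \ref{lem:sparse} and \ref{lem:branch}}\label{app:stop}
Suppose that a given ball of radius $R$ contains more than $d^7\ge d^2a^4$ vertices of $B$. We can then greedily choose $d^2$ of them at pairwise distance at least $5$. For any fixed choice of such vertices, the events that they belong to $B$ are independent. The probability is therefore at most $(a^Rq)^{d^2}\le e^{-d^2}$. A union bound over the centers proves Lemma \ref{lem:sparse}.

For Lemma \ref{lem:branch}, consider the walks $v=v_t,v_{t-1},\dots,v_0$ with $v_i\in W_i$ in which no coordinate is changed twice. A vertex has at most two neighbors in each coordinate direction, so every step offers at least $\kappa-2t\ge\kappa/2$ choices. The endpoint $v_0$ determines the steps up to their order. Hence there are at least $(\kappa/2)^t/t!$ distinct endpoints. \qed

\subsection{Proof of Lemma \ref{lem:typical}}\label{app:typical}
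Whether $w$ is typical is determined by $A\cap\Gamma_2(w)$. By symmetry we may take $w=0$, whose neighbors are $e_1,\dots,e_d$. Partition $\{1,\dots,d\}$ into blocks $I$ with $d^{4/5}\le|I|\le2d^{4/5}$. For $i\in I$, define
\[
Y_i=|I|\,p+\big|\{j\notin I:e_i+e_j\in A\}\big|.
\]
Within one block, all the variables $Y_i$ and $\mathbf{1}\{e_i\in A\}$ are independent, because they involve distinct vertices. The difference $X_{e_i}-Y_i$ is a centered $\Bin(|I|,p)$ variable. With $s=d^{9/20}$, Hoeffding's inequality gives
\begin{equation}\label{eq:close}
\prob(|X_{e_i}-Y_i|>s)\le\eta:=2\exp(-d^{1/10}).
\end{equation}
Thus, for every real $x$,
\[
\prob(X_{e_i}\ge x+2s)-\eta\le\prob(Y_i\ge x+s)\le\prob(Y_i\ge x-s)\le\prob(X_{e_i}\ge x-2s)+\eta.
\]

Take $x=r-y\sigma$ with $y\in[0,z^2]$. After standardization, $x\pm2s$ becomes $z-y/z+O(d^{-1/20})$. Since $0\le z-y/z\le z$ and $zd^{-1/20}\to0$, the error changes $\Phibar$ by a factor $1+o(1)$. Moreover, $\Phibar(z-y/z)\ge\Phibar(z)=d^{-1/2+o(1)}$, so $\eta$ is negligible. It follows from \eqref{eq:cramer} that the binomial variables
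\[
Z_I^\pm(y)=\big|\{i\in I:e_i\notin A,\ Y_i\ge r-y\sigma\pm s\}\big|
\]
have mean $(1/2+o(1))\,|I|\,\Phibar(z-y/z)\ge d^{1/4}$, uniformly in $y$.

As $I$ and $y$ vary, there are only $O(d^2)$ distinct variables of this form. By Chernoff's inequality, all of them are within a factor $1\pm\varepsilon/2$ of their means, except with probability $O(d^2)\exp(-\varepsilon^2d^{1/4}/12)$. If also $|X_{e_i}-Y_i|\le s$ for all $i$, then
\[
\sum_IZ_I^+(y)\le|N(0)\cap S(y)|\le\sum_IZ_I^-(y).
\]
Both sums have mean $(1+o(1))\sigma f_d(y)$, so \eqref{eq:typical} holds. Finally, $\prob(X_0<d/3)$ is exponentially small in $d$. Together with \eqref{eq:close}, these bounds show that $0$ is typical except with probability at most $\exp(-d^{1/20})$. \qed

\subsection{Proof of Lemma \ref{lem:base}}\label{app:base}
Let $\Lambda$ be the box or torus in question, and let $B$ be the set of its vertices with at least $r-\ell-k$ seed neighbors in $\Lambda$. All degrees are at most $2d-\ell$, so $B$ is $d^{-100}$-local. When a vertex outside $B$ is added to $M(\Lambda)$, more than $k$ of its neighbors have been added before it. Hence $M(\Lambda)\subseteq[B]_k$. By Proposition \ref{prop:stop}, we have $M(\Lambda)\subseteq\Gamma_{20}(B)$ except with probability $|\Lambda|e^{-d^2}$.

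Suppose that this inclusion holds and that $w\in C_\Lambda(v)$. Then there are $b_1,\dots,b_m\in B$ such that $b_1\in\Gamma_{20}(v)$, $w\in\Gamma_{20}(b_m)$, and consecutive terms are at distance at most $42$. In a shortest such sequence, non-consecutive terms are at distance more than $42$. For a fixed sequence with this property, the events $\{b_i\in B\}$ with $i$ odd are independent. There are at most $a^{42m}$ choices of $(b_1,\dots,b_m,w)$, so
\[
\expect|C_\Lambda(v)|\le\sum_{m\ge1}\big(a^{42}d^{-50}\big)^m+|\Lambda|^2e^{-d^2}\le d^{-6},
\]
where we used $|\Lambda|\le d^{3d}$. \qed

\subsection{Proof of Lemma \ref{lem:slab}}\label{app:slab}
Write $\chi=\chi_\ell(s)$, and fix a direction $i$ that is not thin. Split the $i$-th interval of $\Lambda$ into consecutive pairs, with possibly a single point left at the end. This partitions $\Lambda$ into slabs, each a box of type $\ell$ and size at most $s$. A vertex of a slab $\Sigma$ has at most one neighbor in $\Lambda\setminus\Sigma$, and the threshold in $\Sigma$ is lower by one than in $\Lambda$. By induction along the construction of $M(\Lambda)$, we obtain
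\[
M(\Lambda)\cap\Sigma\subseteq M(\Sigma).
\]

Let $w\in C_\Lambda(u)$. Then there is a chain $C_1,\dots,C_m$ of clusters of the sets $M(\Sigma)$ such that $u\in C_1$, $w\in C_m$, and consecutive clusters are at distance at most $2$. In a shortest chain, the clusters are distinct. Choose $u_j,w_j\in C_j$ with $u_1=u$, $w_m=w$ and $u_{j+1}\in\Gamma_2(w_j)$. Let $\Sigma_j$ be the slab containing $u_j$, and consider the increasing events
\[
E_j=\{w_j\in C_{\Sigma_j}(u_j)\}.
\]

Each vertex of $C_j$ was added to $M(\Sigma_j)$ on account of seeds and of earlier vertices of $C_j$. Therefore $E_j$ is forced by the seeds of $\Sigma_j$ that have a neighbor in $C_j$. These sets of seeds are pairwise disjoint: different slabs are disjoint, and distinct clusters of the same slab are at distance at least $3$. We apply the BK inequality and sum successively over $w_m,u_m,\dots,u_2,w_1$. The expected number of vertices $w$ reached by a chain of $m$ distinct clusters is then at most $\chi(a^2\chi)^{m-1}$. Since $a^2\chi\le18d^{-4}$,
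\[
\expect|C_\Lambda(u)|\le\frac{\chi}{1-a^2\chi}\le\chi+d^{-9}.
\]

The $i$-th coordinate varies by at most $1$ within a cluster $C_j$, and by at most $2$ from $w_j$ to $u_{j+1}$. So if $u$ and $w$ differ by at least $x$ in coordinate $i$, then $m\ge x/3$. The probability that such a $w$ exists is at most
\[
\sum_{m\ge x/3}(a^2\chi)^m\le e^{-x}.
\]
A difference of $x\ge2$ cannot occur in a thin direction. A union bound over the other directions completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:step}}\label{app:step}
In this proof, diameters refer to the $\ell^\infty$ distance, taken cyclically on the torus. Set $x=\lfloor s/5\rfloor$. For $u\in\Lambda$, let $\Lambda_u$ consist of the vertices of $\Lambda$ within $\ell^\infty$ distance $2x+3$ of $u$. Since $4x+7\le s$, this is a box of type $\ell-1$ and size at most $s$. On the torus it does not wrap around, because $s\le L-1$.

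Build $M(\Lambda)$ one vertex at a time. Let $C$ be a cluster of the set built up to some moment, and suppose that $C$ has diameter at most $2x+2$. Then
\begin{equation}\label{eq:internal}
C\subseteq C_{\Lambda_u}(u)\qquad\text{for every }u\in C.
\end{equation}
Indeed, $C$ and all of its neighbors lie in $\Lambda_u$, and each vertex of $C$ was added on account of seeds and of earlier vertices of $C$.

Let $E$ be the event that some cluster of $M(\Lambda)$ has diameter at least $x$. On $E$, consider the first moment at which such a cluster appears. It is formed by the new vertex and by clusters of diameter less than $x$ that come within distance $2$ of that vertex. Its diameter is therefore at most $2x+2$. Choose two of its vertices $u,w$ at $\ell^\infty$ distance at least $x$. By \eqref{eq:internal}, we have $w\in C_{\Lambda_u}(u)$, and Lemma \ref{lem:slab} gives $\prob(E)\le|\Lambda|\,de^{-x}$.

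Outside $E$, \eqref{eq:internal} shows that $C_\Lambda(v)\subseteq C_{\Lambda_v}(v)$. Using Lemma \ref{lem:slab} again,
\[
\expect|C_\Lambda(v)|\le\chi_\ell(s)+d^{-9}+|\Lambda|^2de^{-x}\le\chi_\ell(s)+d^{-9}+de^{1-s/10}\le\chi_\ell(s)+d^{-8}.
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:easy}}\label{app:easy}
Each vertex of the face $F$ has $\ell$ neighbors in the base. Call it \emph{poor} if fewer than $r-\ell$ of its other $2d-\ell$ neighbors are seeds. This has probability at most $d^{-100}$, and every vertex of $F$ that is never activated is poor.

Suppose that $v\in F$ is never activated. Orient each free direction toward the end of $F$ that is farther from $v$. If all $d-\ell$ forward neighbors of a vertex are active, then together with the base it has $d\ge r$ active neighbors. Consequently, a vertex that is never activated, and whose forward neighbors all lie in $F$, has a forward neighbor that is never activated. We obtain an oriented path of poor vertices that starts at $v$ and has $\lfloor(m-1)/2\rfloor$ steps.

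Taking every third vertex of this path gives at least $m/7$ vertices with pairwise disjoint neighborhoods. There are at most $m^dd^{m/2}$ paths, so for $m\ge d^3$,
\[
g_\ell(m)\le m^d\,d^{m/2}\,d^{-100m/7}\le e^{-m}.
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:grow}}\label{app:grow}
For $x\ge\exp(16^d)$ we have $(\gamma/3)\log x\ge\sqrt{\log x}$, and hence
\begin{equation}\label{eq:large}
x^{\gamma/3}\ge(\log x)^2\ge2d\log x.
\end{equation}
We also use the following observation. Let $F$ be a face of type $\ell$, and suppose that a sub-box of $F$ is active. Consider the layer of $F$ that extends this sub-box by one step in a free direction. Any cube in this layer is a face of type $\ell+1$ whose base lies in the union of the sub-box and the base of $F$. So the layer becomes active if it is covered by filled faces of this kind.

\emph{Step 1.} We show that a face of type $\ell$ and side at least $\lambda$ is filled with probability at least $\exp(-\lambda^{d+1})$. The cube of side $\lambda$ in a corner of the face consists entirely of seeds with probability at least $d^{-\lambda^d}$. To pass from the corner cube of side $x$ to that of side $x+1$, we add at most $d$ layers. Each of them is covered by at most $2^d$ faces of type $\ell+1$ and side $x$. By \eqref{eq:large}, the probability that one of these faces is not filled, for some $x\ge\lambda$, is at most
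\[
\sum_{x\ge\lambda}d\,2^d\exp(-x^\gamma)\le\sum_{x\ge\lambda}d\,2^dx^{-3}\le\frac12.
\]
Both of the required events are increasing. They therefore hold together with probability at least $d^{-\lambda^d}/2\ge\exp(-\lambda^{d+1})$.

\emph{Step 2.} Let $F$ have type $\ell$ and side $m\ge\exp(\lambda^{d+2})$, and put $m'=\lceil\sqrt m\rceil\ge\lambda$. Along one free direction, $F$ contains at least $\sqrt m/2$ faces of type $\ell$ and side $m'$ at pairwise distance at least $3$. These are filled independently. By Step 1, each is filled with probability at least $\exp(-\lambda^{d+1})\ge m^{-1/12}$.

Suppose that one of them is filled, and that so is every face of type $\ell+1$ and side $m'$ in $F$ that inherits the fixed directions and signs of $F$. Then $F$ is filled layer by layer, because every free side of every layer has at least $m'$ points. There are at most $2dm^d$ faces of the latter kind. Hence
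\[
g_\ell(m)\le\exp\big(-m^{5/12}/2\big)+2dm^d\exp\big(-m^{\gamma/2}\big).
\]
The first term is at most $\frac12\exp(-m^{\gamma/3})$, since $\gamma\le1$. The same bound holds for the second term, because \eqref{eq:large} gives
\[
m^{\gamma/2}-m^{\gamma/3}\ge m^{\gamma/3}\ge\log(4dm^d).
\]
This proves the lemma. \qed

\end{document}
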